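\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Rand}{\textsc{Rand}}
\newcommand{\maxP}{\textsc{Max-}$\pi$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\profit}{\operatorname{profit}}

\title{Advice Complexity of the Online Induced Subgraph Problem with Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online induced subgraph problem, a graph arrives vertex by vertex, and an algorithm has to keep a large induced subgraph with a fixed non-trivial hereditary property $\pi$. Komm, Kr\'alovi\v{c}, Kr\'alovi\v{c}, and Kudahl showed that competitive ratio $c$ costs about $n/c$ bits of advice if decisions are final. For algorithms that may preempt accepted vertices, they proved a lower bound of $\Omega(n/(c^2\log c))$ for $c$ up to roughly $\sqrt n$, and asked whether preemption saves any advice.

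We raise the lower bound to $n/(c\,(\log c)^{O(\log\log c)})-2$, for every $\pi$ and with no restriction on the growth of $c$. The exponent of $c$ is optimal. The same construction shows that randomized preemptive algorithms have competitive ratio at least $n/(\log n)^{O(\log\log n)}$, improving the bound of about $n^{0.26}$ due to Bartal, Fiat, and Leonardi.

The lower bound cannot be raised to $\Omega(n/c)$. For independent sets, cliques, forests, planar graphs, and other properties, preemption saves a factor of $\Omega(\log c/(\log\log c)^2)$. On the other hand, we construct a property for which it saves only $o(n)$ bits, for every constant $c$. Thus, once preemption is allowed, the advice complexity depends on the property.
\end{abstract}

\section{Introduction}

An online algorithm has to act before it has seen its whole input. Two common ways to ease this task are to tell the algorithm something about the future, and to let it withdraw earlier choices. We study how far the second can replace the first when the goal is to select a large induced subgraph.

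A graph property $\pi$ is \emph{hereditary} if it is closed under taking induced subgraphs. It is \emph{non-trivial} if infinitely many graphs have it and infinitely many do not. An input of the problem \maxP{} is a graph $G$ on the vertices $1,\dots,n$. In step $t$, vertex $t$ arrives together with its edges to earlier vertices. A vertex set $S$ is \emph{feasible} if the induced subgraph $G[S]$ has property $\pi$.

After step $t$, a \emph{preemptive} algorithm holds a feasible set $S_t\subseteq S_{t-1}\cup\{t\}$, where $S_0=\emptyset$. So it may discard vertices at any time, but it cannot get them back. Its \emph{profit} is $|S_n|$. It is \emph{$c$-competitive} if its profit is always at least $1/c$ times the size of a largest feasible set; here $c\ge1$ may depend on $n$. For randomized algorithms, we use the expected profit on an input that is fixed in advance.

An algorithm \emph{with advice} may also read a binary tape written by an oracle that knows $G$. We write $A^\pi_{c,n}$ for the least number of advice bits with which a preemptive algorithm is $c$-competitive on all inputs with $n$ vertices. This is the preemptive model of Komm et al.~\cite{KKKK}. Our lower bounds hold even if $n$ is known in advance. Logarithms are binary, and constants may depend on $\pi$.

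\subsection*{Organization, Related Work, and Results}

Without preemption, the problem is well understood. Building on Boyar et al.~\cite{BFKM}, Komm et al.~\cite{KKKK} showed that, for every non-trivial hereditary $\pi$, the advice complexity is $B_c\,n\pm O(\log^2n)$, where
\[ B_c:=\log\Bigl(1+\frac{(c-1)^{c-1}}{c^c}\Bigr)=\Theta(1/c). \]
With preemption, they proved $A^\pi_{c,n}=\Omega(n/(c^2\log c))$ for increasing $c$ with $c\log c=o(\sqrt{n/\log n})$. They also give a bound of order $n\log c/c^2$ for independent sets and $c=O(\sqrt n)$, and a linear bound for $c$ close to $1$. We know of no later improvement.

Without advice, the best deterministic preemptive ratio for independent sets is $\lceil n/2\rceil$~\cite{BFKL}. For randomized preemptive algorithms, the construction of Bartal et al.~\cite{BFL} yields a lower bound of $\Omega(n^{2/\log3-1-o(1)})$ in terms of the input length; see~\cite{KKKK}. Bartal et al.\ also treat a model with a known supergraph, which we do not consider. Alon et al.~\cite{AAA} study the corresponding questions for hypergraphs.

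Section~\ref{sec:prelim} collects basic facts. In Section~\ref{sec:lower}, we prove our main result,
\[ A^\pi_{c,n}\ge\frac{n}{c\cdot2^{O((\log\log4c)^2)}}-2 \qquad\text{for all $n$ and all $c\ge1$}. \]
Hence $A^\pi_{c,n}=n/c^{1+o(1)}$ as $c\to\infty$, up to an additive $O(\log n)$. The bound for randomized algorithms is proved there as well. In Section~\ref{sec:upper}, we answer the question of~\cite{KKKK} by giving a preemptive algorithm that needs asymptotically less advice than any non-preemptive one, for a class of properties that includes independent sets. In Section~\ref{sec:exact}, we construct a property with $A^\pi_{c,n}=B_c\,n\pm o(n)$ for every constant $c$.

Several ingredients come from earlier work. Joining new vertices to whole classes of a hidden coloring, and combining colored subinstances at random, are ideas from the lower bounds for online coloring by Halld\'orsson and Szegedy~\cite{HS} and Vishwanathan~\cite{V}. Random edges are used to force a forbidden subgraph in~\cite{LY,BFL}. Mikkelsen~\cite{M} obtains advice lower bounds by repeating a hard distribution. Our algorithm excludes vertices by means of a small part of the optimum, as in the method of Kleitman and Winston~\cite{KW}, and it is derandomized by sampling, as in~\cite{BKKK}. Hereditary properties generated by sparse random graphs were used for a different purpose by Hatami and Hatami~\cite{HH}.

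\section{Preliminaries}\label{sec:prelim}

We use two known results. The first is a consequence of Ramsey's theorem.

\begin{lemma}[see {\cite[Section 2]{KKKK}}]\label{lm:ramsey}
A non-trivial hereditary property holds for all edgeless graphs or for all complete graphs.
\end{lemma}

\begin{theorem}[Boyar et al.~\cite{BFKM}, Komm et al.~\cite{KKKK}]\label{thm:known}
For every non-trivial hereditary $\pi$ and $1\le c\le n$, there is a $c$-competitive algorithm for \maxP{} that never preempts and reads $B_c\,n+O(\log n)$ advice bits.
\end{theorem}

For fixed $n$, an algorithm with $b$ advice bits is a list of at most $2^b$ deterministic algorithms, from which the oracle picks one. We may assume that each of them is feasible on every input. Indeed, if it is about to violate $\pi$ or to read more than $b$ bits, we let it discard everything and reject all further vertices.

Given a threshold $s\ge1$, we divide a run of an algorithm \Alg{} into \emph{phases}. A phase is \emph{completed} as soon as \Alg{} holds $s$ vertices that arrived during that phase, and the next phase starts with the next vertex. The final solution contains at most $s$ vertices from each phase, whether completed or not.

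The \emph{one-phase version of \Alg{} after time $\tau$} simulates \Alg, but holds only those vertices of \Alg{} that arrive after step $\tau$. Once there are $s$ of them, it keeps them and rejects everything else. Since $\pi$ is hereditary, this is again a preemptive algorithm.

All further notation is local to its section.

\section{\maxP{} with Preemption -- A Lower Bound for All Properties}\label{sec:lower}

We prove the following two theorems with the same construction.

\begin{theorem}\label{thm:lower}
For every non-trivial hereditary property $\pi$, there is a constant $\kappa$ such that, for all $n\ge1$ and $c\ge1$,
\[ A^\pi_{c,n}\ge\frac{n}{c\cdot2^{\kappa(\log\log4c)^2}}-2. \]
\end{theorem}

\begin{theorem}\label{thm:random}
For every non-trivial hereditary property $\pi$, there is a constant $\kappa$ such that every randomized preemptive algorithm for \maxP{} without advice has competitive ratio at least $n/2^{\kappa(\log\log4n)^2}$.
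\end{theorem}

By Lemma~\ref{lm:ramsey}, we may assume that all edgeless graphs have property $\pi$; otherwise, we complement all inputs. Fix a graph $H$ on $k\ge2$ vertices that does not have $\pi$. Let $L\ge L_0$ be an integer, where $L_0=L_0(k)$ is a sufficiently large constant, and put
\[ m:=2^L,\qquad h:=\lceil\log L\rceil,\qquad \eta:=\frac1{2L},\qquad r:=k^4(2L)^{k^2+1},\qquad K:=rL. \]
Choose a prime $q$ with $8K^4\le q\le16K^4$, and let
\[ Q:=q^{2h},\qquad D:=K(2K)^h+1. \]
Note that $\log(QD)=O(\log^2L)$.

We now define a random graph on $\{1,\dots,m\}$, called a \emph{block}. For $0\le j\le L$, a \emph{node} of height $j$ is an interval of the form $\{i2^j+1,\dots,(i+1)2^j\}$. The nodes form a complete binary tree, and $\hgt(x)$ denotes the height of the node $x$.

Every vertex $u$ gets an independent, uniformly random \emph{color}
\[ \chi(u)=(\chi_1(u),\dots,\chi_h(u)),\qquad \chi_a(u)=(\alpha_a(u),\beta_a(u))\in\F_q^2. \]
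There are $Q$ colors. The \emph{signature} of $u$ at height $j$ is $(\lambda_{j,1}(u),\dots,\lambda_{j,h}(u))\in\F_q^h$, where
\[ \lambda_{j,a}(u):=\alpha_a(u)+\lfloor j/2^a\rfloor\,\beta_a(u). \]
A node of height $j$ is partitioned into \emph{classes} according to the signatures at height $j$. We regard a class as attached to its node, and give it the height of that node. A \emph{class inside $x$} is a class of a node that is properly contained in $x$.

Every vertex $v$ also gets an independent \emph{coin} $\omega(C,v)$ for each set $C\subseteq\{1,\dots,v-1\}$. The coin equals $1$ with probability $\eta$. For $u<v$, take the largest node that contains $u$ but not $v$, and let $C$ be the class of $u$ in that node. We join $u$ and $v$ if and only if $\omega(C,v)=1$. The algorithm sees only the resulting graph.

The idea is as follows. A feasible set is covered by few classes, so an algorithm can only do well by collecting many vertices in one class. For $2^a$ consecutive heights, the signatures depend on $\chi_a$ through a single linear form. Then the form changes, and most of what the algorithm has combined during these heights falls apart. The optimum is not affected, because vertices of equal color have equal signatures at all heights.

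\begin{lemma}\label{lm:opt}
Let $I$ be the set of vertices of color $0$ that have no earlier neighbor of color $0$. Then $I$ is independent, and it contains each vertex with probability at least $1/(2Q)$.
\end{lemma}

\begin{proof}
Independence is clear. Fix all colors, and let $\chi(v)=0$. The vertices before $v$ form at most $L$ maximal nodes. In each of them, the vertices of color $0$ lie in a single class. Hence $v\notin I$ with probability at most $L\eta=1/2$.
\end{proof}

To handle advice, we need the block to stay hard from any point in time on. For the next two lemmas, fix $0\le\tau<m$, and fix the colors and coins of the vertices $1,\dots,\tau$ arbitrarily. Probabilities refer to the remaining colors and coins.

\begin{lemma}\label{lm:cover}
With probability at least $7/8$, the following holds for all nodes $x$ of positive height. Every feasible subset of $x\setminus\{1,\dots,\tau\}$ is covered by at most $K$ classes inside $x$.
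\end{lemma}

\begin{proof}
Fix all colors. Call a set $R\subseteq x\setminus\{1,\dots,\tau\}$ \emph{scattered in $x$} if no class inside $x$ contains two of its vertices. Distinct pairs of vertices from such a set are governed by distinct coins. Thus the edges of $G[R]$ appear independently, each with probability $\eta$.

Let $|R|=r$. A $k$-subset of $R$ shares a pair of vertices with at most $\binom k2\binom{r-2}{k-2}$ $k$-subsets. So we can greedily find at least $r^2/k^4$ $k$-subsets, no two of which share a pair. Each of them independently induces a copy of $H$ with probability at least $\eta^{k^2}$. Hence $R$ is feasible with probability at most
\[ \exp(-r^2\eta^{k^2}/k^4)=e^{-2Lr}. \]
Since $m^re^{-2Lr}\le1/8$, with probability at least $7/8$ no feasible set of size $r$ is scattered in any node.

In that case, let $S\subseteq x\setminus\{1,\dots,\tau\}$ be feasible, and let $R$ be a maximal subset of $S$ that is scattered in $x$. Then $|R|<r$. The classes inside $x$ that meet $R$ cover $S$, and there are at most $rL=K$ of them.
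\end{proof}

\begin{lemma}\label{lm:block}
A deterministic preemptive algorithm that rejects the vertices $1,\dots,\tau$ has profit at least $D$ on the block with probability at most $1/4$.
\end{lemma}

\begin{proof}
For a node $x$, let $S_x$ be the set of vertices of $x$ that are held just after the last vertex of $x$ has been processed. Discarded vertices never return, so
\begin{equation}\label{eq:mono}
S_x\cap y\subseteq S_y\qquad\text{for all nodes }y\subseteq x.
\end{equation}
Call a tuple $(x,a,j,\gamma)$ \emph{admissible} if $0\le a\le h$, $\hgt(x)$ is a positive multiple of $2^a$, $\hgt(x)\le j\le L$, and $\gamma\in\F_q^h$. Its \emph{pieces} are the nodes in $x$ of height $j_0:=\hgt(x)-2^a$. Put
\[ S_x(a,j,\gamma):=\{u\in S_x:\lambda_{j,i}(u)=\gamma_i\text{ for }1\le i\le a\}. \]
We show that, with probability at least $3/4$,
\begin{equation}\label{eq:claim}
S_x(a,j,\gamma)\text{ meets at most $2K$ pieces, for every admissible tuple.}
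\end{equation}

\emph{Step 1: a family of unlikely events.}
Fix an admissible tuple with $a\ge1$, and let $\theta:=j_0/2^a$. Let $\mathcal Z$ be the set of pieces $z$ such that
\begin{itemize}
\item[(i)] all vertices of $z$ arrive after step $\tau$,
\item[(ii)] $z$ meets $S_x(a-1,j,\gamma)$, and
\item[(iii)] $\chi_a$ takes at most $K^2$ values on $S_x\cap z$.
\end{itemize}
Call the tuple \emph{bad} if $|\mathcal Z|\le4K^2$ and at least $K$ members of $\mathcal Z$ meet $S_x(a,j,\gamma)$. We claim that this has probability at most $2^{-K}$.

For every piece $z$ that satisfies (i), draw an independent uniform $t_z\in\F_q$, and add $t_z\cdot(-\theta,1)$ to $\chi_a(u)$ for all $u\in z$. This preserves the distribution of the colors. It therefore suffices to bound the probability that the tuple is bad after these translations, with the original colors and all coins fixed.

The translations do not change the graph up to the last vertex of $x$. To see this, note that the edges in question depend only on the coins and on the partitions of nodes $y$ that lie before $x$ or are properly contained in $x$. If $y$ lies before $x$, its colors are unchanged. If $y$ lies within a piece, all its colors are translated by the same vector, which preserves its partition. Otherwise, $j_0<\hgt(y)<\hgt(x)$. Then $\lfloor\hgt(y)/2^a\rfloor=\theta$, and the signatures at this height are unchanged.

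Consequently, $S_x$ does not depend on the numbers $t_z$. Neither does $\mathcal Z$, since (ii) concerns only $\chi_1,\dots,\chi_{a-1}$ and (iii) is invariant under translation. On the other hand, for $u\in z$, the value $\lambda_{j,a}(u)$ changes by $t_z(\lfloor j/2^a\rfloor-\theta)$. The second factor is an integer between $1$ and $L<q$, so the change is uniform in $\F_q$. By (iii), each $z\in\mathcal Z$ therefore meets $S_x(a,j,\gamma)$ with probability at most $K^2/q$, independently of the others. The tuple is thus bad with probability at most
\[ \binom{4K^2}{K}\Bigl(\frac{K^2}{q}\Bigr)^K\le\Bigl(\frac{4K^4}{q}\Bigr)^K\le2^{-K}. \]

There are at most $mhLq^h=2^{L+O(\log^2L)}\le2^{K-3}$ admissible tuples with $a\ge1$. So, with probability at least $3/4$, no tuple is bad and the conclusion of Lemma~\ref{lm:cover} holds. We assume both from now on.

\emph{Step 2: at most $K$ pieces violate (iii).}
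If $j_0=0$, the pieces are single vertices and there is nothing to prove. Otherwise, cover $S_x$ by at most $K$ classes inside $x$. Mark each piece that contains one of these classes of height less than $j_0$. At most $K$ pieces are marked. Let $z$ be an unmarked piece.

The set $S_x\cap z$ is covered by at most $K$ classes with heights in $[j_0,\hgt(x))$. On each of them, $\alpha_a+\theta\beta_a$ is constant. Since $S_x\cap z$ is feasible, it is also covered by at most $K$ classes inside $z$. These have heights below $j_0$, so on each of them $\alpha_a+\theta'\beta_a$ is constant for some $0\le\theta'<\theta$. Two such equations determine $(\alpha_a,\beta_a)$. Hence $z$ satisfies (iii).

\emph{Step 3: proof of \eqref{eq:claim}.}
We use induction on $a$. For $a=0$, there are only two pieces. Let $a\ge1$. By induction, $S_x(a-1,j,\gamma)$ meets at most $2K$ nodes $y$ of height $\hgt(x)-2^{a-1}$. For each of them, the tuple $(y,a-1,j,\gamma)$ is admissible, and $S_x(a-1,j,\gamma)\cap y\subseteq S_y(a-1,j,\gamma)$ by \eqref{eq:mono}. A second application of the induction hypothesis gives $|\mathcal Z|\le4K^2$.

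As the tuple is not bad, at most $K-1$ members of $\mathcal Z$ meet $S_x(a,j,\gamma)$. Any other piece that meets this set violates (i) or (iii). If it violates (i), it contains both $\tau$ and $\tau+1$, so there is at most one such piece. Together with Step~2, this gives at most $(K-1)+1+K=2K$ pieces.

\emph{Step 4: the size of the solution.}
The final solution $S$ is covered by at most $K$ classes inside the root. Let $C$ be one of them, with node $x$, height $j<L$, and signature $\gamma$. Write $j=2^{a_1}+\dots+2^{a_\ell}$ with $a_1<\dots<a_\ell$, so that $\ell\le h$.

Descend from height $j$ to height $0$ in steps of $2^{a_1},\dots,2^{a_\ell}$, in this order. Before the $i$th step, the current height is a positive multiple of $2^{a_i}$. For every node $y\subseteq x$ of that height, we have $S\cap C\cap y\subseteq S_y(a_i,j,\gamma)$. By \eqref{eq:claim}, each step multiplies the number of nodes that meet $S\cap C$ by at most $2K$. Hence $|S\cap C|\le(2K)^h$, and $|S|\le K(2K)^h<D$.
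\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:random}]
The input consists of the first $n$ vertices of a disjoint union of $N:=\lceil n/m\rceil$ independent blocks, presented one after the other. By Lemma~\ref{lm:opt}, the expected optimum is at least $n/(2Q)$.

Fix a deterministic algorithm. Divide its run into phases with threshold $D$, and also start a new phase at the beginning of each block. Let $R$ be the number of completed phases. Then the profit is at most $D(R+N)$.

Whether a phase starts at a given vertex is determined by the colors and coins of the earlier vertices. Condition on these, and apply Lemma~\ref{lm:block} to the one-phase version of the algorithm. (If the block is cut off, this version rejects the missing vertices.) It follows that the phase is completed with probability at most $1/4$. Thus, whatever happened in earlier blocks, a block contains at least $\ell$ completed phases with probability at most $4^{-\ell}$. Since $\sum_{\ell\ge0}2^\ell4^{-\ell}=2$, we get $\E[2^R]\le2^N$.

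Now consider a list of $2^b$ deterministic algorithms, and let $R_i$ be the value of $R$ for the $i$th one. By Jensen's inequality,
\[ \E\bigl[\max_iR_i\bigr]\le\log\sum_i\E\bigl[2^{R_i}\bigr]\le b+N. \]
So the expected profit of the best algorithm on the list is at most $D(b+2N)$.

For Theorem~\ref{thm:lower}, take $L:=\max\{L_0,\lceil2\log c\rceil\}$. As $L_0$ is large, we have $8QD\le2^{L/2}$, and hence $m\ge8QDc$. A $c$-competitive algorithm must satisfy $D(b+2N)\ge n/(2Qc)$, and so
\[ b\ge\frac{n}{2QDc}-\frac{2n}m-2\ge\frac{n}{4QDc}-2. \]
The claim follows from $\log(4QD)=O(\log^2L)=O((\log\log4c)^2)$.

For Theorem~\ref{thm:random}, take $L:=\max\{L_0,\lceil\log n\rceil\}$, so that $N=1$. Every deterministic algorithm has expected profit at most $2D$ on our random input. By averaging, so does every randomized algorithm. Its competitive ratio is therefore at least $n/(4QD)$.
\end{proof}

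\section{\maxP{} with Preemption -- Properties That Need Less Advice}\label{sec:upper}

In view of Theorem~\ref{thm:lower}, one might expect that $\Omega(n/c)$ bits are always needed. We show that this is false.

Call $\pi$ \emph{tame} if there is a constant $d\ge1$ such that every graph with property $\pi$ has a clique or an independent set that contains at least a $1/d$ fraction of its vertices. Examples are independent sets, cliques, forests, planar graphs, $k$-colorable graphs, and split graphs.

\begin{theorem}\label{thm:upper}
Let $\pi$ be non-trivial, hereditary, and tame. For $4\le c\le n$,
\[ A^\pi_{c,n}=O\Bigl(\frac nc\cdot\frac{(\log\log c)^2}{\log c}+\log n\Bigr). \]
\end{theorem}

We will find an algorithm that needs little information per vertex of profit, but which may collect far more vertices than required. The following lemma scales such an algorithm down to a prescribed profit. It concerns the independent set problem on $n$ vertices.

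\begin{lemma}\label{lm:scale}
Let \Rand{} be a randomized preemptive algorithm, let $s\ge1$ be an integer, and let $\beta>0$. There is a list of at most $2^{\beta s+2}n^4$ deterministic preemptive algorithms, none of which ever holds more than $s$ vertices, with the following property. On every input with
\begin{equation}\label{eq:moment}
\E\bigl[2^{\beta\cdot\profit(\Rand)}\bigr]>2^{\beta s+1},
\end{equation}
some algorithm on the list has profit $s$.
\end{lemma}

\begin{proof}
View \Rand{} as a distribution on deterministic algorithms, and use phases with threshold $s$. For $0\le i,\tau<n$, consider the event that the $i$th phase is completed in step $\tau$. By convention, phase $0$ is completed in step $0$. This event depends only on the random choices and on the first $\tau$ vertices.

We can therefore define an online algorithm $\Rand_{i,\tau}$ as follows. It rejects the first $\tau$ vertices. Then it draws a deterministic algorithm from \Rand{} conditioned on the event, and runs its one-phase version after time $\tau$. If the event has probability zero, it rejects everything.

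Fix an input that satisfies \eqref{eq:moment}. Let $\rho$ be the largest probability with which one of the algorithms $\Rand_{i,\tau}$ reaches profit $s$. By induction on $i$, \Rand{} completes at least $i$ phases with probability at most $\rho^i$. If $\rho\le2^{-\beta s-1}$, then
\[ \E\bigl[2^{\beta\cdot\profit(\Rand)}\bigr]\le\sum_{i\ge0}2^{\beta s(i+1)}\rho^i\le2^{\beta s+1}, \]
which contradicts \eqref{eq:moment}. So the algorithm that chooses $(i,\tau)$ uniformly and runs $\Rand_{i,\tau}$ reaches profit $s$ with probability at least $2^{-\beta s-1}/n^2$.

Fix all random choices of this algorithm in advance, and do so $\lceil2^{\beta s+1}n^4\rceil$ times independently. The resulting list fails on the given input with probability at most $e^{-n^2}$. There are fewer than $2^{n^2}$ inputs, so some list works for all inputs that satisfy \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
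For bounded $c$, the claim follows from Theorem~\ref{thm:known}, so let $c':=c/d$ be large. An optimal solution contains a clique or an independent set $I$ with at least a $1/d$ fraction of its vertices. One advice bit tells which of the two it is. By passing to complements, we may assume that $I$ is independent.

All independent sets with at most $\alpha:=|I|$ vertices are feasible. Hence it suffices to collect an independent set of size $s:=\lceil\alpha/c'\rceil$ without ever holding a larger one. If $\alpha\le c'$, we take the first vertex. So we may assume that $s\le2\alpha/c'$. Put
\[ W:=\log c',\qquad t:=\Bigl\lfloor\frac{\log(c'/8)}{\log W}\Bigr\rfloor\ge2,\qquad \varphi:=\frac1W+\frac{\log t+2}{t}=O\Bigl(\frac{(\log\log c)^2}{\log c}\Bigr). \]
A \emph{$\sigma$-sample} of a set contains each element independently with probability $\sigma$. For a vertex set $Z$, let $X(Z)$ be the set of vertices that have an earlier neighbor in $I\cap Z$. Let $f_j$ be the expected size of $X(Z)$ when $Z$ is a $W^{-j}$-sample of all vertices. Since $f_0-f_t\le n$, there is an index $0\le j<t$ with $f_j-f_{j+1}\le n/t$. Put $\sigma:=W^{-j}$, and note that $\sigma\ge8/c'$.

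Before the input starts, the algorithm \Rand{} draws a $\sigma$-sample $Z$ of $\{1,\dots,n\}$ and a $(1/W)$-sample $Z'$ of $Z$. It then makes two independent guesses, a $(1/2)$-sample $F$ of $Z'$ and a $(1/t)$-sample $Y$ of $Z$. It accepts a vertex $v$ if and only if $v\in Z\setminus Y$ and $v$ has no earlier neighbor in $F$. When it accepts $v$, it preempts all neighbors of $v$ that it holds. Thus it always holds an independent set.

Call the guesses \emph{correct} if
\[ F=I\cap Z'\qquad\text{and}\qquad Y=Y^*:=Z\cap\bigl(X(Z)\setminus X(Z')\bigr). \]
In this case, the accepted vertices are exactly those of $Z\setminus X(Z)$. They include all of $I\cap Z$, and none of them causes a vertex of $I\cap Z$ to be preempted. So the profit is at least $|I\cap Z|$.

Given $Z$ and $Z'$, the guesses are correct with probability at least $2^{-g}$, where
\[ g:=|Z'|+|Y^*|\log t+2|Z|/t. \]
Here we used $1-1/t\ge2^{-2/t}$. Whether $v\in X(Z)\setminus X(Z')$ depends only on the sampling of the vertices before $v$, and is thus independent of whether $v\in Z$. Hence $\E|Y^*|=\sigma(f_j-f_{j+1})\le\sigma n/t$, and $\E[g]\le\sigma\varphi n$.

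Let $\beta:=2\varphi n/\alpha+2/s$. Using Jensen's inequality, $\sigma\alpha\ge4s$, and $\beta s\ge2$, we get
\[ \log\E\bigl[2^{\beta\cdot\profit(\Rand)}\bigr]\ge\log\E\bigl[2^{\beta|I\cap Z|-g}\bigr]\ge\sigma(\beta\alpha-\varphi n)\ge\frac{\sigma\beta\alpha}2\ge2\beta s>\beta s+1. \]
So \eqref{eq:moment} holds. The numbers $n$, $\alpha$, and $j$ determine \Rand, $s$, and $\beta$, and thereby a list as in Lemma~\ref{lm:scale}. The advice consists of these three numbers and the position of a successful algorithm on the list. Its length is $\beta s+O(\log n)\le4\varphi n/c'+O(\log n)$.
\end{proof}

\section{\maxP{} with Preemption -- A Property That Needs the Full Advice}\label{sec:exact}

Theorem~\ref{thm:upper} does not extend to all hereditary properties. In general, not even the constant $B_c$ in Theorem~\ref{thm:known} can be lowered by preemption.

\begin{theorem}\label{thm:exact}
There is a non-trivial hereditary property $\pi^*$ such that $A^{\pi^*}_{c,n}=B_c\,n\pm o(n)$ for every constant $c\ge1$.
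\end{theorem}

The good solutions will be words of a random code, and the input discloses the correct word in many small portions. With each portion, an algorithm that did not predict it loses vertices, and it can afford only a few such losses.

We build one \emph{gadget} for each pair of rationals $p,\varepsilon\in(0,1)$. Let $\Ent$ be the binary entropy function, and define
\[ \psi(x):=\Ent(x)-p\,\Ent(x/p)\quad\text{for }0\le x\le p,\qquad\psi(x):=0\quad\text{for }x<0. \]
On $(0,p)$, we have $\psi'(x)=\log\frac{1-x}{p-x}$. So $\psi$ is continuous, nondecreasing, convex, and at most $1$. For $x\le p$, a random $pN$-subset of $\{1,\dots,N\}$ contains a given set of size $xN$ with probability $\binom{pN}{xN}/\binom N{xN}=2^{-\psi(x)N+O(\log N)}$. By uniform continuity, we can choose $0<\xi<\varepsilon/4$ such that
\[ \psi(x-2\xi)-\Ent(2\xi)\ge\psi(x)-\varepsilon/2\qquad\text{for all }x\in[0,p]. \]
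Put
\[ \Lambda:=\lceil3/\varepsilon\rceil,\qquad T:=\lceil(1+1/\xi)/\varepsilon\rceil,\qquad\Delta:=\lceil T/\varepsilon\rceil,\qquad\delta:=\xi/(10\Delta^T). \]
The integer $N$ will be large compared with all these constants, and such that $pN$ and $N/T$ are integers. A \emph{word} consists of $T$ \emph{symbols} from $\{0,1\}^{N/T}$. The first lemma is a standard list-decoding property of random codes.

\begin{lemma}\label{lm:code}
For large $N$, one can assign a $pN$-subset $I(u)$ of $\{1,\dots,N\}$ to each word $u$ such that the following holds. Let $S\subseteq\{1,\dots,N\}$, and let $i$ be an integer with $1\le i\le T(\psi(\min\{p,|S|/N\})-2\varepsilon)$. Then, among the words with a given prefix of length $T-i$, at most $\Lambda$ satisfy $|S\setminus I(u)|\le2\xi N$.
\end{lemma}

\begin{proof}
Choose the sets independently and uniformly, and let $x:=\min\{p,|S|/N\}$. There are at most $2^{\Ent(2\xi)N}$ sets of size at most $2\xi N$. So a given word satisfies the inequality with probability at most
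\[ 2^{(\Ent(2\xi)-\psi(x-2\xi))N+O(\log N)}\le2^{-(\psi(x)-\varepsilon)N}. \]
There are $2^{iN/T}\le2^{(\psi(x)-2\varepsilon)N}$ words with the given prefix. Hence $\Lambda$ of them satisfy the inequality with probability at most $2^{-\varepsilon N\Lambda}\le2^{-3N}$. A union bound over the $2^N$ sets $S$ and the at most $T2^N$ prefixes finishes the proof.
\end{proof}

The gadget has $m:=N\Delta^T$ vertices, divided into consecutive \emph{segments} of size $N$. Note that $10\delta m=\xi N$. For each $0\le j\le T$, we partition the gadget into consecutive \emph{$j$-periods} of $\Delta^j$ segments each.

A \emph{key} $w$ assigns a word $w_B=(w_{B,1},\dots,w_{B,T})$ to every segment $B$, so there are $2^m$ keys. We identify $B$ with $\{1,\dots,N\}$, and let $I_w$ be the union of the sets $I(w_B)\subseteq B$. The symbol $w_{B,j}$ is \emph{released} just after the end of the $(j-1)$-period that contains $B$. The \emph{label} $\ell_w(v)$ of a vertex $v$ consists of $v$ itself and the values of all symbols released before $v$.

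Take a graph $F$ on the $m$ vertices, and toss a fair coin for every unordered pair of possible labels. Let $G_w$ consist of those edges $\{v,v'\}$ of $F$ for which the coin of $\{\ell_w(v),\ell_w(v')\}$ shows $1$. Once the coins are fixed, the part of $G_w$ up to a vertex $v$ depends only on the symbols released before $v$.

\begin{lemma}\label{lm:graphs}
Let $g\ge3$. For large $N$, the graph $F$ and the coins can be fixed such that the following holds for all keys $w$ and $w'$.
\begin{itemize}
\item[(a)] $G_w$ has no cycle of length at most $g$.
\item[(b)] Any two disjoint sets of at least $\delta m$ vertices are joined by at least $m$ edges of $G_w$.
\item[(c)] If $f$ is an isomorphism from an induced subgraph of $G_w$ to one of $G_{w'}$, then $\ell_{w'}(f(v))\ne\ell_w(v)$ holds for fewer than $9\delta m$ vertices $v$.
\end{itemize}
\end{lemma}

\begin{proof}
We obtain $F$ by the deletion method of Erd\H{o}s~\cite{E}. A random graph with edge probability $m^{-1+1/(2g)}$ has $O(\sqrt m)$ cycles of length at most $g$ in expectation. By Chernoff's bound, with high probability, each of the at most $4^m$ pairs of sets in (b) is joined by $\Omega(m^{1+1/(2g)})$ edges. Deleting one edge from each short cycle yields a graph $F$ without such cycles in which each of these pairs is joined by at least $m\log^2m$ edges. This gives (a). Another Chernoff bound, and a union bound over all keys and pairs, show that the coins satisfy (b) with high probability.

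Suppose that $f$ violates (c). The map $\ell_w(v)\mapsto\ell_{w'}(f(v))$ is injective, so the labels it moves lie on disjoint paths and cycles. We can therefore select a set $U$ with at least a third of the offending vertices such that $\ell_w(U)$ and $\ell_{w'}(f(U))$ are disjoint.

Fix any $w$, $w'$, $U$, and $f|_U$ with this disjointness property and $|U|\ge3\delta m$. The graph $F[U]$ has at least $m\log^2m$ edges, and their coins are independent of the coins that determine $G_{w'}[f(U)]$. So $f|_U$ is an isomorphism with probability at most $2^{-m\log^2m}$. There are at most $4^m(m+1)^m$ such choices, and hence (c) also holds with high probability.
\end{proof}

Enumerate all pairs $(p,\varepsilon)$, and build their gadgets in this order. Take $g=3$ for the first gadget, and afterwards let $g$ be the number of vertices of the preceding one. Always choose $N$ so large that, in addition, $\delta m>g$ and $(2\Lambda)^T\le2^{\varepsilon N}$.

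A graph has property $\pi^*$ if each of its connected components is isomorphic to an induced subgraph of $G_w[I_w]$, for some key $w$ of some gadget. This property is hereditary. It is non-trivial, since it holds for all edgeless graphs and for no graph with a triangle.

\begin{lemma}\label{lm:decode}
If $G_w[S]$ has property $\pi^*$, then there is a key $w'$ of the same gadget such that all but at most $\xi N$ vertices $v\in S$ satisfy $v\in I_{w'}$ and $\ell_{w'}(v)=\ell_w(v)$.
\end{lemma}

\begin{proof}
We may assume that $|S|>10\delta m$. If all components of $G_w[S]$ had fewer than $\delta m$ vertices, we could group them into two sets that contradict (b). So some component has at least $\delta m$ vertices. By (b), it misses fewer than $\delta m$ vertices of $S$, and it has at least $m$ edges.

This component has more than $g$ vertices, so it does not embed into an earlier gadget. It contains a cycle of length at most $m$, so it does not embed into a later one. Hence it is mapped into $G_{w'}[I_{w'}]$ by an isomorphism $f$, where $w'$ is a key of the same gadget. The claim follows from (c), since $\ell_{w'}(f(v))=\ell_w(v)$ implies $f(v)=v$.
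\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound is Theorem~\ref{thm:known}. For the lower bound, fix a gadget and let $n$ be large. The input consists of $\lfloor n/m\rfloor$ disjoint graphs $G_w$ with independent uniform keys, followed by fewer than $m$ isolated vertices. Let $\nu$ be the total number of segments. The optimum is at least $p\nu N$.

Fix a deterministic algorithm. Let $S_{B,j}$ be the set of vertices of the segment $B$ that it holds at the end of the $j$-period containing $B$. For $1\le j\le T$, consider all words $u$ that begin with $w_{B,1},\dots,w_{B,j-1}$ and satisfy $|S_{B,j-1}\setminus I(u)|\le2\xi N$. Let $\mathcal L_{B,j}$ be the set of their $j$th symbols. Call the pair $(B,j)$ \emph{predicted} if $|\mathcal L_{B,j}|\le\Lambda$ and $w_{B,j}\in\mathcal L_{B,j}$.

Expose the symbols in the order of their release, with smaller $j$ first in case of a tie. Then $\mathcal L_{B,j}$ is determined before $w_{B,j}$ is exposed. So each pair is predicted with conditional probability at most $\Lambda2^{-N/T}$. A union bound over all sets of pairs gives, for every $y$,
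\begin{equation}\label{eq:predict}
\Pr[\text{at least $y$ pairs are predicted}]\le(2\Lambda)^{T\nu}\,2^{-yN/T}\le2^{\varepsilon\nu N-yN/T}.
\end{equation}

Now suppose that the final solution $S$ has at least $p\nu N/c$ vertices. We show that many pairs are predicted. Call a segment $B$ \emph{heavy} if $|S\cap B|\ge\varepsilon N$. Call it \emph{good} if it is heavy and, for every $1\le j\le T$, its $j$-period contains a heavy segment that comes after its $(j-1)$-period. A heavy segment that fails this condition for $j$ lies in the last $(j-1)$-period with a heavy segment within its $j$-period. Hence at most $T\nu/\Delta\le\varepsilon\nu$ heavy segments are not good. Put $x_B:=\min\{p,|S\cap B|/N\}$ for good segments, and $x_B:=0$ for all others.

Let $B$ be good and let $1\le j\le T$. Apply Lemma~\ref{lm:decode} to the vertices of the current copy of the gadget that are held at the end of the $j$-period of $B$. More than $\xi N$ of them arrived after $w_{B,j}$ was released, so one of these has the same label under $w$ and $w'$. Therefore, $w'_B$ and $w_B$ agree in their first $j$ symbols. Moreover, $|S_{B,j}\setminus I(w'_B)|\le\xi N$. In particular, $|S\cap B|\le(p+\xi)N$.

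It follows that $w_{B,j}\in\mathcal L_{B,j}$ whenever $|S_{B,j-1}\setminus S_{B,j}|\le\xi N$. The sets $S_{B,j}$ decrease with $j$, so this inequality fails for at most $1/\xi$ values of $j$. By Lemma~\ref{lm:code}, we have $|\mathcal L_{B,j}|\le\Lambda$ whenever $T-j+1\le T(\psi(x_B)-2\varepsilon)$. Hence the number of $j$ for which $(B,j)$ is predicted is at least
\[ T(\psi(x_B)-2\varepsilon)-1-1/\xi\ge T(\psi(x_B)-3\varepsilon). \]
For segments that are not good, this bound holds trivially.

The sum of the numbers $x_BN$ falls short of $|S|$ for four reasons: segments that are not heavy, heavy segments that are not good, the truncation at $p$, and the isolated vertices at the end. For large $n$, each accounts for at most $\varepsilon\nu N$ vertices. So the average of the $x_B$ is at least $p/c-4\varepsilon$. By convexity, at least $T\nu(\psi(p/c-4\varepsilon)-3\varepsilon)$ pairs are predicted.

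By \eqref{eq:predict}, a deterministic algorithm thus achieves ratio $c$ with probability at most $2^{-\nu N(\psi(p/c-4\varepsilon)-4\varepsilon)}$. On every input, one of the $2^b$ algorithms on the list has to achieve this ratio. Since $\nu N\ge n-m$, we obtain
\[ \liminf_{n\to\infty}\frac{A^{\pi^*}_{c,n}}n\ge\psi(p/c-4\varepsilon)-4\varepsilon. \]

This holds for all rationals $p,\varepsilon\in(0,1)$. Put $x:=p/c$ and $a:=2^{-c\Ent(1/c)}=(c-1)^{c-1}/c^c$. As $\varepsilon\to0$, the right-hand side tends to $\Ent(x)+x\log a$. At $x=a/(1+a)$, this expression equals $\log(1+a)=B_c$. The corresponding value $p=ca/(1+a)$ lies in $(0,1)$, because $ca\le1$. Approximating it by rationals finishes the proof.
\end{proof}

\section{Closing Remarks}

By Theorems~\ref{thm:known} and~\ref{thm:lower}, preemption saves at most a factor of $(\log c)^{O(\log\log c)}$ in advice, up to additive $O(\log n)$ terms, whatever the property. Theorems~\ref{thm:upper} and~\ref{thm:exact} show that the actual saving depends on the property. We have not optimized constants, and for $c$ close to $1$ the explicit bound in~\cite{KKKK} is better than that of Theorem~\ref{thm:lower}.

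We have not determined the exact order of the saving for independent sets. It lies between $\Omega(\log c/(\log\log c)^2)$ and $(\log c)^{O(\log\log c)}$, and we do not know whether it is polylogarithmic. The property $\pi^*$ is artificial. It would be interesting to know whether a property with finitely many forbidden induced subgraphs, such as being triangle-free, can require $\Omega(n/c)$ bits.

\end{document}
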